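\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\def\FF{\mathbb{F}}\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\EE{\mathbb{E}}
\def\fu{\mathfrak{u}}\def\fn{\mathfrak{n}}\def\fs{\mathfrak{s}}\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}\def\ft{\mathfrak{t}}\def\fr{\mathfrak{r}}\def\fd{\mathfrak{d}}
\def\fa{\mathfrak{a}}\def\fc{\mathfrak{c}}\def\fI{\mathfrak{i}}
\def\sA{\mathsf{A}}\def\sC{\mathsf{C}}\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}
\def\sM{\mathsf{M}}\def\sP{\mathsf{P}}\def\sT{\mathsf{T}}
\def\se{\mathsf{e}}\def\ins{\mathsf{f}}\def\sm{\mathsf{m}}\def\st{\mathsf{t}}\def\pr{\mathsf{p}}
\def\cH{\mathcal{H}}
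\def\rk{\operatorname{rk}}\def\nul{\operatorname{null}}\def\Ind{\operatorname{Ind}}
\def\Arc{\operatorname{Arc}}\def\Cr{\operatorname{Cr}}\def\codim{\operatorname{codim}}

\begin{document}
\title{Characters of bounded class, unitriangular groups, and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_n$ be the group of $n\times n$ unitriangular matrices over $\FF_q$. Marberg showed that the irreducible characters of given degree of the largest quotient of $U_n$ of nilpotency class two are counted by a polynomial in $q-1$ with nonnegative integer coefficients. We prove this for class up to five, for all $n$, all degrees and all $q$, and we show that the generating functions are rational. Positivity holds even for the constituents of a single supercharacter whose arcs have length at most five, and in this form the bound five is best possible. In the other direction, some quotient of $U_n$ by a normal pattern subgroup has class at most seven and a character count which is not a polynomial in $q$. This disproves Marberg's conjecture that constituents of supercharacters are counted by polynomials. Some such quotient of class at most thirteen has a nonpolynomial number of conjugacy classes.
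\end{abstract}

\section{Introduction}

Let $\fu_n$ be the algebra of strictly upper triangular $n\times n$ matrices over $\FF_q$, and let $U_n=1+\fu_n$. No classification of the irreducible characters of $U_n$ is expected, but their number is the subject of three well-known conjectures. Higman's conjecture \cite{Higman} says that it is a polynomial in $q$. Lehrer's \cite{Lehrer} says the same of the number of characters of degree $q^e$, and Isaacs's \cite{Isaacs} says that the latter polynomial lies in $\NN[q-1]$. The first is known for $n\le 16$ \cite{PS}, and the other two are known for $n\le 13$ \cite{Evseev} and for $e\le 8$ \cite{M2}.

One can leave $n$ and $e$ unrestricted and bound the nilpotency class instead. The lower central series of $U_n$ has terms $\gamma_k=1+\fu_n^k$. Write $N^c_{n,e}(q)$ for the number of irreducible characters of $U_n/\gamma_{c+1}$ of degree $q^e$. For $c=2$ these are the \emph{Heisenberg characters}. Marberg \cite{M1} indexed them by lattice paths and deduced that $N^2_{n,e}(q)\in\NN[q-1]$. We know of no corresponding result for any $c\ge3$. Hennecart and Perry \cite{HeP} raise the question of polynomiality for the class numbers of these quotients.

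Our results concern a finer count. The \emph{supercharacters} of Andr\'e and Yan \cite{Andre,Yan} partition the irreducible characters of $U_n$, and each has a shape, which is a set partition $\Lambda$ of $[n]=\{1,\dots,n\}$. An \emph{arc} of $\Lambda$ is a pair $(i,j)$, $i<j$, of consecutive elements of a block, and its \emph{length} is $j-i$. Following \cite{M2}, let $N_{\Lambda,e}(q)$ be the number of irreducible constituents of degree $q^e$ of any one supercharacter of shape $\Lambda$. A \emph{normal pattern subgroup} is a subgroup $1+\fI$, where $\fI$ is an ideal of $\fu_n$ spanned by matrix units $e_{ij}$. The number of irreducible characters of $U_n/(1+\fI)$ of degree $q^e$ is
\begin{equation}\label{sum}
\sum_\Lambda (q-1)^{|\Arc(\Lambda)|}N_{\Lambda,e}(q),
\end{equation}
summed over the $\Lambda$ having no arc $(i,j)$ with $e_{ij}\in\fI$. Our main result is the following.

\begin{theorem}\label{thm1}
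If every arc of $\Lambda$ has length at most $5$, then $N_{\Lambda,e}(q)\in\NN[q-1]$ for all $e$. Hence Isaacs's conjecture holds for the quotient of $U_n$ by any normal pattern subgroup containing $\gamma_6$. In particular, $N^c_{n,e}(q)\in\NN[q-1]$ for $c\le5$ and all $n,e$.
\end{theorem}

There is no restriction on the characteristic. The first assertion becomes false if $5$ is replaced by $6$; see Proposition \ref{sharp}. The proof also gives recurrences in $n$.

\begin{theorem}\label{thm2}
For $c\le5$, the series $\sum_{n,e}N^c_{n,e}(q)t^ex^n$ is a rational function of $q,t,x$. With $v=q-1$ and $W=1-qv^2t^3x^3$,
\[
\sum_{n\ge2}\sum_{e\ge0}N^3_{n,e}(q)\,t^ex^{n-2}
=\frac{(1-v^3t^3x^3)\bigl(qW+vtx(1+qtx-q^3x)\bigr)}{(W-qx)(W-q^2vtx^2)-qvtx^2(1+qtx)}.
\]
\end{theorem}

Marberg conjectured that polynomiality, though not positivity, holds for every $N_{\Lambda,e}(q)$ \cite[Conjecture 1.2]{M2}. This is false, and it fails only two steps beyond Theorem \ref{thm1}.

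\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(1)] There are $n$, $e$ and a normal pattern subgroup $N\supset\gamma_8$ such that the number of irreducible characters of $U_n/N$ of degree $q^e$ is not a polynomial in $q$. Hence $N_{\Lambda,e}(q)$ is not a polynomial for some $\Lambda$ whose arcs have length at most $7$.
\item[(2)] There are $n$ and a normal pattern subgroup $N\supset\gamma_{14}$ such that the number of conjugacy classes of $U_n/N$ is not a polynomial in $q$.
\end{enumerate}
\end{theorem}

The closest earlier results are those of Halasi and P\'alfy \cite{HP}, who found pattern \emph{subgroups} of $U_n$ with nonpolynomial class number, and of Pak and Soffer \cite{PS}, who showed that such a group occurs in a recursive expansion of the class number of $U_{59}$. We do not settle the three conjectures for $U_n$ itself, because nonpolynomial terms might cancel in \eqref{sum}.

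Our method is a transfer matrix whose states are Lagrangian subspaces. It starts from the reduction to crossings in \cite{M2}. The cyclically symmetric algebra on which it operates is essentially the one in \cite{KZ,BV}. Determinantal equations of elliptic curves were used to produce nonpolynomial counts in nilpotent groups by du Sautoy \cite{dS}, and the moments of their point counts were studied by Birch \cite{Birch}.

Section \ref{prelim} collects background, and Section \ref{constr} builds the transfer operators. Section \ref{degrees} compares character degrees with orbit sizes in all characteristics. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{count}, and the negative results in Section \ref{larger}.

\section{Preliminaries}\label{prelim}

Throughout, $s$ is an indeterminate, $Q=qs$, and $\EE$ denotes an average with respect to the uniform distribution.

\subsection{Supercharacters and coadjoint orbits}\label{orbits}

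Let $\fn$ be a finite-dimensional nilpotent associative $\FF_q$-algebra and $G=1+\fn$. Fix a nontrivial character $\theta$ of $(\FF_q,+)$. For $\lambda\in\fn^*$ put $\theta_\lambda(1+x)=\theta(\lambda(x))$ and $B_\lambda(x,y)=\lambda([x,y])$, where $[x,y]=xy-yx$. We use the following known facts.
\begin{enumerate}
\item[(i)] The coadjoint orbit of $\lambda$ has $q^{\rk B_\lambda}$ elements, and there are as many coadjoint orbits as conjugacy classes \cite{DI}. The first statement gives
\[
Z(\fn):=\EE_{\lambda\in\fn^*}\,Q^{\nul B_\lambda}=\sum_{e}\#\{\text{orbits of size }q^{2e}\}\,s^{\dim\fn-2e}.
\]
\item[(ii)] The $\theta_\lambda$ form an orthonormal basis of the functions on $G$, and their sum is the regular character. Supercharacters correspond to the orbits $\mathcal O$ of $G\times G$ acting on $\fn^*$ by left and right multiplication. One has $\sum_{\lambda\in\mathcal O}\theta_\lambda=\sum\psi(1)\psi$, summed over the irreducible constituents $\psi$ of the supercharacter \cite{DI}.
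\item[(iii)] Let $p$ be the characteristic. If $\fn^p=0$, then $G$ has as many irreducible characters of degree $q^e$ as coadjoint orbits of size $q^{2e}$ \cite{Sangroniz}. For $G=U_n$ and $p$ large, this holds within each two-sided orbit \cite[Section 2]{M2}.
\end{enumerate}
We also use an elementary formula. If $\fl$ is isotropic for an alternating form $B$ and has orthogonal space $\fs$, then
\begin{equation}\label{rank}
\rk B=2\codim\fs+\rk(B|_\fs).
\end{equation}

The two-sided orbits of shape $\Lambda$ in $\fu_n^*$ are represented by the functionals $\lambda_0=\sum u_{ij}e_{ij}^*$, summed over the arcs, with all $u_{ij}\ne0$. Let $\Cr(\Lambda)$ be the set of pairs $(i,j)$ for which there are arcs $(i,k)$ and $(j,l)$ with $i<j<k<l$. Let $\fc$ be the span of the corresponding $e_{ij}$, and let $d=\sum_{(i,k)\in\Arc(\Lambda)}(k-i-1)$. Define
\[
Z_\Lambda=\EE_\lambda\, Q^{\nul(B_\lambda|_\fc)},\qquad \lambda\in\lambda_0+\operatorname{span}\{e_{ij}^*:(i,j)\in\Cr(\Lambda)\}.
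\]
The next lemma is the orbit version of the reduction in \cite{M2}.

\begin{lemma}\label{cross}
The number of coadjoint orbits of size $q^{2e}$ in the two-sided orbit of $\lambda_0$ is the coefficient of $s^{2d-|\Cr(\Lambda)|-2e}$ in $Z_\Lambda$.
\end{lemma}

\begin{proof}
Let $\fl=\{x:\lambda_0(x\fu_n)=0\}$ and $\fs=\{x:\lambda_0(x\fl)=0\}$. Then $\fl$ is a right ideal of codimension $d$, spanned by the $e_{ij}$ for which there is no arc $(i,k)$ with $k>j$. Also $\fs=\fl\oplus\fc$ is a subalgebra.

The functionals $\lambda(x)=\lambda_0(xg)$, $g\in U_n$, are exactly those agreeing with $\lambda_0$ on $\fl$. For each of them $\fl$ is isotropic with orthogonal space $\fs$, so $\rk B_\lambda=2(d-|\Cr(\Lambda)|)+\rk(B_\lambda|_\fc)$. The last rank depends only on $\lambda|_\fs$. Since $h\lambda_0g$ is conjugate to $\lambda_0gh$, the rank has the same distribution on the two-sided orbit as on this one-sided orbit. Finally, the two-sided orbit has $q^{2d-|\Cr(\Lambda)|}$ elements \cite[Section 2]{M2}.
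\end{proof}

\subsection{Lagrangians and spinors}\label{spin}

Consider an orthogonal sum of $m$ hyperbolic \emph{planes} over $\FF_q$, each with a chosen basis of two singular vectors. A \emph{Lagrangian} is a totally singular subspace of dimension $m$. Let $R$ be spanned by basis vectors from distinct planes. The \emph{reduction} of a Lagrangian $L$ along $R$ is the formal multiple
\[
\rho_R(L)=Q^{\dim(L\cap R)}\cdot\bigl(\text{image of }L\cap R^\perp\text{ in }R^\perp/R\bigr).
\]
The image is a Lagrangian in the sum of the remaining planes. A reduction can be carried out one basis vector at a time, in any order.

We recall the theory of pure spinors \cite{Chevalley}. The spin module has a basis $z_X$ indexed by the $2^m$ coordinate Lagrangians $X$, which fall into two parity classes. A basis vector $e$ kills $z_X$ if $e\in X$. Otherwise it sends $z_X$ to $\pm z_{X'}$, where $X'$ is $X$ with $e$ substituted for its partner. Each Lagrangian $L$ is the annihilator of a spinor $z$, unique up to a scalar, which involves only one parity class. We call the set of $X$ occurring in $z$ the \emph{support} of $L$. If $e\notin L$, then $ez$ is the spinor of $(L\cap e^\perp)+\FF_qe$. For $m\le3$, every nonzero spinor involving only one parity class belongs to a Lagrangian. These facts have three consequences.
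\begin{enumerate}
\item[(S1)] The support of $L$ determines which basis vectors lie in $L$, and it determines the coefficient and support of $\rho_R(L)$, by rules independent of $q$.
\item[(S2)] For $m\le3$ the possible supports do not depend on $q$, and the diagonal similitudes act transitively on the Lagrangians with a given support. Indeed, for $m=3$ they multiply the three ratios of spinor coordinates by $\kappa/t_1t_2$, $\kappa/t_1t_3$, $\kappa/t_2t_3$, and these factors can be prescribed freely.
\item[(S3)] Let $m\le3$, and let $a,b$ be basis vectors from different planes. The map $x\mapsto x+u((x,b)a-(x,a)b)$ acts on spinors by $1\pm uab$. On one parity class it is therefore trivial or adds $\pm u$ times one coordinate to another.
\end{enumerate}

\section{Constructions and lemmas}\label{constr}

Let $S$ be a finite cyclically ordered set. Let $\fd_S$ have basis $e_{ij}$ for distinct $i,j\in S$, with quadratic form $\sum_{\{i,j\}}x_{ij}x_{ji}$. Thus there is one plane for each pair $\{i,j\}$. Make $\fd_S$ an algebra by setting $e_{ij}e_{jl}=e_{il}$ when $i,j,l$ are distinct and in cyclic order, and setting all other products of basis vectors to zero. Viewing $e_{ij}$ as the path from $i$ to $j$ around the cycle, we see that $\fd_S$ is associative and nilpotent. Conjugation by $1+ue_{ij}$ is the isometry
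\begin{equation}\label{g}
g_{ij}(u):x\mapsto x+u\sum_l(x_{jl}e_{il}-x_{li}e_{lj}),
\end{equation}
summed over the $l$ with $i,j,l$ in cyclic order.

Cut the cycle to obtain a linear order. Let $H_S$ be the group of similitudes that multiply $e_{ij}$ by $t_i/t_j$ for $i<j$ and by $\kappa t_i/t_j$ for $i>j$, where $t_i,\kappa\in\FF_q^\times$. It does not depend on the cut. Put $G_S=H_S\ltimes(1+\fd_S)$.

We work in the free $\QQ[s]$-module on the Lagrangians of $\fd_S$. Let $\sA$ be the average over $G_S$, let $\cH_S$ be its image, and write $\langle L\rangle=\sA L$. Let $\sA_{ij}=\EE_u\,g_{ij}(u)$. Filtering $\fd_S$ by path length shows that each element of $1+\fd_S$ is uniquely a product of elements $1+u_{ij}e_{ij}$ in any prescribed order. So $\sA$ is the product, in any order, of the $\sA_{ij}$ and the average over $H_S$.

We need three operations on Lagrangians.
\begin{enumerate}
\item[] \emph{Insertion.} For a new point $b$ placed anywhere in the cycle, $\ins_bL=L\oplus\operatorname{span}\{e_{jb}:j\in S\}$.
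\item[] \emph{Removal.} For $a\in S$, $\se_a$ is reduction along $\operatorname{span}\{e_{aj}:j\ne a\}$.
\item[] \emph{Move.} Let $K$ consist of the $k$ points just before $a$, where $0\le k<|S|$. Then $\sm_{a,K}$ reduces along $\operatorname{span}\{e_{aj}:j\in K\}$, adds $\operatorname{span}\{e_{ja}:j\in K\}$, and changes the cyclic order by moving $a$ backwards past $K$.
\end{enumerate}
Let $\sF_b=\sA\ins_b$, $\sE_a=\sA\se_a$ and $\sM_{a,K}=\sA\sm_{a,K}$, all regarded as operators on $\cH_S$.

The following relations are read off from \eqref{g}. The maps $\ins_b$ and $\se_a$ intertwine the groups $H$, and they commute with each $g_{ij}(u)$ not involving $b$ or $a$, respectively. Moreover $g_{jb}(u)\ins_b=\ins_b$ and $\se_ag_{aj}(u)=\se_a$. Hence on $\cH_S$,
\begin{equation}\label{EF}
\sE_a=\se_a,\qquad \sF_b=\prod_j\sA_{bj}\,\ins_b,\qquad \sE_b\sF_b=1.
\end{equation}

A \emph{single move} $\sm_{a,\{j\}}$ intertwines the groups $H$, and commutes with $g_{il}(u)$ whenever $\{i,l\}\ne\{a,j\}$. Indeed, $e_{aj}$ is a longest path, so it is fixed by $1+\fd_S$. The action of $g_{il}(u)$ on $e_{aj}^\perp/\FF_qe_{aj}$ involves only triples not containing both $a$ and $j$, and the move does not change their orientation. The same applies to $e_{ja}$ after the move. Note also that $g_{aj}(u)$ is trivial before the move and $g_{ja}(u)$ is trivial after it.

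\begin{lemma}\label{exch}
The following identities hold on $\cH_S$.
\begin{enumerate}
\item[(1)] $\sM_{a,K}=\prod_{j\in K}\sA_{aj}\,\sm_{a,K}$, and this is the composite of the operators $\sM$ of the $|K|$ single moves. If $K=S\setminus\{a\}$, then $\sM_{a,K}=\sF_a\sE_a$.
\item[(2)] Let $a\in S$, insert a point $b$, and let $K$ be the set of points after $b$ and before $a$. Rename $a$ as $b$ after the move. Then
\[
\prod_{j\ne a}\sA_{bj}\;\se_a\,g_{ba}(u)\,\ins_b=\begin{cases}Q\,\sF_b\sE_a&\text{if }u=0,\\ Q\,\sM_{a,K}&\text{if }u\ne0.\end{cases}
\]
Consequently
\begin{equation}\label{exchange}
\sE_a\sF_b=s\,\sF_b\sE_a+s(q-1)\,\sM_{a,K}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\sm_{a,K}$ is a composite of single moves. By induction on $|K|$, it sends $\cH_S$ to elements fixed by $H$ and by every $g_{il}(u)$ except possibly the $g_{aj}(u)$ with $j\in K$. This gives the first formula. Each $\sA_{aj}$ commutes with the later single moves, which gives the factorization. For $K=S\setminus\{a\}$ we have $\sm_{a,K}=\ins_a\se_a$.

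For (2), an element of $g_{ba}(u)\ins_bL$ has the form
\[
x+\sum_{l\in S}y_le_{lb}+u\sum_{l\notin K\cup\{a\}}(x_{al}e_{bl}-y_le_{la}),\qquad x\in L.
\]
The vector $e_{ab}$ always occurs and contributes a factor $Q$ to $\se_a$. If $u=0$ we obtain $Q\,\ins_b\se_aL$. Let $u\ne0$. Orthogonality to the $e_{al}$ means that $x_{la}=0$ for $l\in K$ and $y_l=x_{la}/u$ for the other $l\neq a$. The element lies in $\operatorname{span}\{e_{al}\}$ exactly when $x\in\operatorname{span}\{e_{al}:l\in K\}$ and $y_l=0$ for $l\ne a$. So we obtain $Q\,\sm_{a,K}L$, with $e_{bl}$ scaled by $u$ and $e_{lb}$ by $u^{-1}$. This scaling lies in $H$. Now apply (1) and \eqref{EF}, and average over $u$ to get \eqref{exchange}.
\end{proof}

These operators compute nullities. Suppose that finitely many positive integers are inserted into a \emph{window} $S$ in increasing order, and that each is later removed. The window has the cyclic order induced by the usual order. Let $\lambda\in\fu_n^*$ have $\lambda_{ij}:=\lambda(e_{ij})=0$ unless $i$ and $j$ are at some time in the window together. Let $D$ be the set of pairs $i<j$ which are at some time in the window together and for which $i$ is removed first.

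\begin{lemma}\label{sweep}
Start from the empty window. Apply $\prod_jg_{bj}(\lambda_{jb})\,\ins_b$ when $b$ is inserted and $\se_a$ when $a$ is removed. The result is $Q^\nu$, where $\nu$ is the nullity of $B_\lambda$ on $\operatorname{span}\{e_{ij}:(i,j)\in D\}$.
\end{lemma}

\begin{proof}
At a given time, let $\fa$ be the span of the $e_{ij}$ such that $i<j$ have been in the window together and $j$ has not been removed ahead of $i$. Let $\pi$ project $\fa$ onto $\fu_S=\operatorname{span}\{e_{ij}:i<j\text{ in }S\}$. Identify $\fd_S$ with $\fu_S\oplus\fu_S^*$ by $e_{ji}=e_{ij}^*$. We claim that the current value is $Q^\nu L$, where
\[
L=\{(\pi x,\xi):x\in\fa,\ B_\lambda(x,\cdot)=\xi\circ\pi\text{ on }\fa\},\qquad \nu=\dim\bigl(\ker\pi\cap\operatorname{rad}(B_\lambda|_\fa)\bigr).
\]

Inserting $b$ adjoins the $e_{jb}$ to $\fa$. If all $\lambda_{jb}$ vanish, this replaces $L$ by $\ins_bL$. The entry $\lambda_{jb}=u$ adds $u\sum_{j<l<b}(x_{jl}e_{bl}-x_{lb}e_{lj})$ to $\xi$, which is the action of $g_{bj}(u)$. The number $\nu$ is unchanged.

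Removing $a$ imposes $x_{ia}=0$ for $i<a$ in $S$, and requires $\xi(e_{aj})=0$ for $j>a$. These conditions define $L\cap R^\perp$, where $R=\operatorname{span}\{e_{aj}\}$. The components along $R$ are then forgotten, and $\nu$ grows by $\dim(L\cap R)$. This proves the claim, and the lemma is its final case.
\end{proof}

Write $\sF$ for insertion of a new last point and $\sE$ for removal of the first point. A \emph{closed word} is a product of operators leading from the empty window to the empty window, so its value lies in $\QQ[s]$.

\begin{proposition}\label{words}
\begin{enumerate}
\item[(1)] The values of the closed words in $\sE,\sF$ with windows of size at most $c+1$ are exactly the polynomials $Z(\fu_n/\fI)$, where $1+\fI\supset\gamma_{c+1}$ is a normal pattern subgroup. For $n\ge c$, the word for $\gamma_{c+1}$ is $\sE^c(\sE\sF)^{n-c}\sF^c$.
\item[(2)] $Z_\Lambda$ is the closed word obtained as follows. For $b=1,\dots,n$, apply $\sF_b$ if $b$ starts an arc and ends none, and apply $\sE_a$ if $b$ ends an arc $(a,b)$ and starts none. If $b$ ends $(a,b)$ and starts another arc, apply $\sM_{a,K}$, where $K=\{j\in S:j<a\}$, and rename $a$ as $b$.
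\end{enumerate}
\end{proposition}

\begin{proof}
For (1), remove points in increasing order. The resulting sets $D$ are exactly the sets of positions outside an ideal $\fI$. Average Lemma \ref{sweep} over $\lambda$ and use \eqref{EF}.

For (2), at time $b$ first insert $b$ if it starts an arc, and then remove $a$ if $(a,b)$ is an arc. Then $D$ consists of $\Cr(\Lambda)$ and those arcs whose right end starts another arc. Give the latter their values under $\lambda_0$, and let the other permitted entries of $\lambda$ be uniformly random. Entries outside $D$ do not affect the form, since $(i,j),(j,k)\in D$ implies that $(i,k)\in D$ or $\lambda_{ik}=0$. Each arc in $D$ lies in the radical and contributes a factor $Q$. These factors cancel those in Lemma \ref{exch}(2).
\end{proof}

\section{Character degrees and coadjoint orbits}\label{degrees}

In small characteristic, the character degrees of an algebra group need not match the sizes of its coadjoint orbits \cite{JZ}. We show that they do match for the groups in Theorem \ref{thm1}.

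\begin{proposition}\label{fake}
Let $\fn=\fu_n/\fu_n^6$ and $G=1+\fn$. For all $q$ and $e$,
\[
\sum_{\psi(1)=q^e}\psi(1)\psi=\sum_{\rk B_\lambda=2e}\theta_\lambda,
\]
where $\psi$ runs over irreducible characters. Hence each supercharacter of $G$ has as many constituents of degree $q^e$ as there are coadjoint orbits of size $q^{2e}$ in its two-sided orbit.
\end{proposition}

\begin{proof}
The second assertion follows from the first by taking the inner product with the identity in Section \ref{orbits}(ii). For the first, it suffices to write the regular character as a sum of functions each of which, for some $e$, is both a combination of irreducible characters of degree $q^e$ and a combination of functions $\theta_\lambda$ with $\rk B_\lambda=2e$. Since $\fn^3\fn^3=0$, the regular character is the sum of the characters $\Ind_{1+\fn^3}^G\theta_\mu$ for $\mu\in(\fn^3)^*$. Fix $\mu$, which we may replace by a conjugate.

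\emph{A grading.} Conjugation by $1+ue_{i+4,i+5}$ adds $\pm u\mu(e_{i,i+5})$ to $\mu(e_{i,i+4})$. The only other value on the matrix units of $\fn^4$ that it changes is $\mu(e_{i+5,i+9})$. Treating $i=1,2,\dots$ in turn, we arrange that for each $i$ at most one $j\ge i+4$ has $\mu(e_{ij})\ne0$. Choose a diagonal matrix $\delta$ with $\delta_{ii}-\delta_{jj}=1$ for all such pairs. Then
\begin{equation}\label{delta}
\mu(\delta x-x\delta)=\mu(x)\qquad\text{for }x\in\fn^4.
\end{equation}
The stabilizer of $\mu$ is $1+\fs$, where $\fs=\{x:\mu([x,\fn^3])=0\}$. In a product of $\delta$ and four elements of $\fs$, an element of $\fs$ may be moved from one end to the other without changing the value of $\mu$. By \eqref{delta},
\begin{equation}\label{four}
\mu(\fs^4)=0,\qquad\text{and also}\qquad \mu([\delta y,y])=0\quad\text{for }y\in\fs^2.
\end{equation}

\emph{Commutators.} Choose $\fp$ maximal subject to $\fn^3\subset\fp\subset\fn^2$ and $\mu([\fp,\fp])=0$. It is an ideal. The subalgebra $\ft=\{x:\mu([x,\fp])=0\}$ lies in $\fs$ and satisfies $\ft\cap\fn^2=\fp$, so $\ft^2\subset\fp$. For $x,y\in\fs$, the group commutator of $1+x$ and $1+y$ is
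\[
1+[x,y](1+x)^{-1}(1+y)^{-1}=1+[x,y]+w,\qquad w\in-[x,yx]-[xy,y]+\fs^4 .
\]
If $y\in\fp$, or if $x,y\in\ft$, then $\mu(w)=0$. In particular $1+\fp$ is abelian modulo $1+\ker\mu$, and every extension of $\theta_\mu$ to $1+\fp$ has stabilizer $1+\ft$ in $G$.

Put $\fr=\ft^2+\fn^3$, an ideal, and let $\eta\in\fr^*$ extend $\mu$. By \eqref{four}, $\theta_\eta$ is a linear character of $1+\ft^2$. So there is a unique linear character $\nu_\eta$ of $1+\fr$ which agrees with $\theta_\eta$ on $1+\ft^2$ and on $1+\fn^3$. Counting shows that every extension of $\theta_\mu$ to $1+\fr$ arises in this way. Hence $\Ind_{1+\fn^3}^G\theta_\mu=\sum_\eta\Ind_{1+\fr}^G\nu_\eta$.

Define $e$ by $2e=2\codim\ft+\rk(B_\eta|_\ft)$. By \eqref{rank}, every $\lambda$ extending $\eta$ has $\rk B_\lambda=2e$. An irreducible character over $\nu_\eta$ lies over a linear character $\nu$ of $1+\fp$ extending $\nu_\eta$, and is therefore induced from $1+\ft$. The group $(1+\ft)/(1+\fp)\cong\ft/\fp$ is abelian, and the commutator pairing that $\nu$ defines on it is $\theta\circ B_\eta$. So the character has degree $q^e$.

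\emph{Comparison.} The induced function $\Ind_{1+\fr}^G\theta_\eta$ is a combination of the $\theta_\lambda$ with $\lambda$ conjugate to an extension of $\eta$. It remains to show that it equals $\Ind_{1+\fr}^G\nu_\eta$. Let $r=1+y+z$ with $y\in\ft^2$ and $z\in\fn^3$. Since $r=(1+y)(1+z-yz)$,
\[
\nu_\eta(r)=\theta_\eta(r)\,\theta(-\mu(yz)).
\]
Conjugating $r$ by $1+m$, with $m\in\fn^2$, adds $[m,y+z]$ to $z$ and multiplies both functions by $\theta(\mu([m,y+z]))$. So both sums over $m$ vanish unless $\mu([\fn^2,y+z])=0$. In that case take $m=\delta y$. By \eqref{four} and \eqref{delta},
\[
0=\mu([\delta y,z])=\mu(\delta yz-yz\delta)=\mu(yz),
\]
so the two sums again agree. Thus the induced functions are equal.
\end{proof}

\section{Counting characters of class at most five}\label{count}

We first describe single moves concretely. Let $S=\ZZ/h$ with $h\ge3$, and put $f_i=e_{i+1,i}$ and $g_i=g_{i,i+1}$. Define
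\[
L^{(i)}=(L\cap f_i^\perp)+\FF_qf_i,\qquad \sP_iL=\begin{cases}QL&\text{if }f_i\in L,\\ L^{(i)}&\text{otherwise.}\end{cases}
\]
The operator $\sP_i$ commutes with $G_S$. Let $\sigma_i$ fix the plane $\{i,i+1\}$ and exchange the indices $i$ and $i+1$ in all other basis vectors. Let $\sM_i$ be the single move of $i+1$ past $i$, followed by the exchange of these two names. The relations for single moves give
\begin{equation}\label{MT}
\sM_i=q^{-1}\sT_i\sP_i,\qquad\text{where}\quad \sT_i\langle L\rangle=\sum_{u\in\FF_q}\langle\sigma_ig_i(u)L\rangle\quad\text{for }L\ni f_i.
\end{equation}

On the other planes, $\sigma_i$ and $g_i(u)$ come from the natural action of $\mathrm{GL}_2$ on the indices $i,i+1$. For $u\ne0$, the matrix $\sigma_ig_i(u)\sigma_i$ is an upper triangular matrix times $\sigma_ig_i(1/u)$. This gives the Hecke relation
\begin{equation}\label{hecke}
\sT_i^2=(q-1)\sT_i+q .
\end{equation}
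If $h=4$, then $\sT_i$ commutes with $\sP_{i+2}$ and $\sT_{i+2}$.

\begin{definition}
For $h=4$, a \emph{frame} is a translate, under $\ZZ/4$, of one of the sets
\[
\{f_0,f_2,x\},\qquad\{f_0,f_1,e_{20}\},\qquad\{f_0,e_{20},e_{13}\},
\]
where $x$ is a basis vector from any of the four other planes. The translates of $\{f_0,f_1,f_2\}$ and $\{f_0,f_1,e_{20}\}$ are \emph{basic}. For $h=3$ the frames are the sets $\{f_i\}$, and for $h\le2$ the only frame is the empty set; these are all basic. A Lagrangian is \emph{framed} if it contains a frame, and \emph{basic} if it contains a basic frame.
\end{definition}

We call $i$ \emph{inert} for $L$ if $g_i(u)L=L$ for all $u$. For $J\subset\{0,2\}$ or $J\subset\{1,3\}$, put $\sigma_J=\prod_{j\in J}\sigma_j$.

\begin{lemma}\label{frames}
Let $h\in\{3,4\}$.
\begin{enumerate}
\item[(1)] Framed Lagrangians with the same support are conjugate under $H_S$.
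\item[(2)] Let $L$ be basic. Then every $g_i(u)L$ is basic. Either $i$ is inert for $L$, or these $q$ Lagrangians have one support once and another support $q-1$ times. The alternative and the supports depend only on the support of $L$.
\item[(3)] If $L$ is framed and $f_i\notin L$, then $i$ is inert for $L^{(i)}$.
\item[(4)] Let $h=4$ and let $J$ be $\{0\}$ or $\{0,2\}$. If $L$ is basic and contains $f_j$ for $j\in J$, then $\sigma_JL$ is framed, and $(\sigma_JL)^{(1)}$ and $(\sigma_JL)^{(3)}$ are basic.
\end{enumerate}
\end{lemma}

\begin{proof}
The planes not used by a frame form a spanning tree on $S$, with at most three edges. So $H_S$ induces every diagonal similitude of their sum, and (1) follows from (S2).

A basic frame spans an ideal $I$ of $\fd_S$. The $l$th term of \eqref{g} for $g_i$ acts trivially on $I^\perp/I$ if the frame uses one of the planes $\{i,l\}$, $\{i+1,l\}$. A tree has no $4$-cycle, so at most one term acts nontrivially. Now (2) follows from (S3).

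By \eqref{g}, $i$ is inert for a Lagrangian that contains $e_{il}$ or $e_{l,i+1}$ for each $l\neq i,i+1$. This proves (3) for $h=3$. For $h=4$ take $i=0$. Every frame not containing $f_0$ contains one of the pairs
\[
\{e_{21},e_{03}\},\qquad\{e_{21},e_{31}\},\qquad\{e_{02},e_{03}\},\qquad\{e_{02},e_{31}\},
\]
and this pair also lies in $L^{(0)}$.

For (4), suppose first that $f_2\in L$. Then $\sigma_JL$ contains $f_0$, $f_2$ and a basis vector from another plane, and adjoining $f_1$ or $f_3$ gives a basic frame. Otherwise $J=\{0\}$, and $L$ contains
\[
\{f_0,f_1,e_{20}\},\qquad\{f_3,f_0,e_{13}\},\qquad\text{or}\qquad\{f_3,f_0,f_1\}.
\]
The map $\sigma_0$ preserves the first two frames and sends the third to $\{f_0,e_{20},e_{13}\}$. Adjoining $f_1$ or $f_3$ to the latter gives a set containing one of the first two.
\end{proof}

We now define finitely many \emph{generators} in $\cH_S$ for each $h\le4$. For $h\le3$ they are the $\langle L\rangle$ with $L$ basic. For $h=4$ they are
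\[
[L,J]=q^{-\iota}\prod_{j\in J}\sT_j\,\langle L\rangle .
\]
Here $J\subset\{0,2\}$ or $J\subset\{1,3\}$, the Lagrangian $L$ is basic and contains $f_j$ for $j\in J$, and $\iota$ is the number of $j\in J$ that are inert for $L$. By Lemma \ref{frames}, the generators are indexed by supports and sets $J$, independently of $q$.

Call a linear combination \emph{positive} if its terms are specified by such data and its coefficients lie in $\NN[q-1,s]$, all independently of $q$. Since $g_j(u)$ and $g_{j+2}(u')$ commute, Lemma \ref{frames}(2) shows that
\begin{equation}\label{expand}
[L,J]\text{ is a positive combination of elements }\langle\sigma_JL'\rangle,\text{ with $L'$ basic and }f_j\in L'\text{ for }j\in J.
\end{equation}

\begin{proposition}\label{cone}
Between windows of size at most $4$, each of the operators $\sM_{a,K}$, $\sF_b$ and $\sE_a$ sends each generator to a positive combination of generators.
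\end{proposition}

\begin{proof}
All supports below are determined independently of $q$, by (S1) and Lemma \ref{frames}. In windows of size at most $2$ every Lagrangian is a coordinate subspace fixed by $G_S$, so there is nothing to check.

\emph{Moves.} By Lemma \ref{exch}(1) it suffices to treat $\sM_k$. For framed $L$, \eqref{MT} and Lemma \ref{frames}(3) give
\begin{equation}\label{ML}
\sM_k\langle L\rangle=\begin{cases}s\,\sT_k\langle L\rangle&\text{if }f_k\in L,\\ q^{-1}\sT_k\langle L^{(k)}\rangle,\text{ with $k$ inert for $L^{(k)}$,}&\text{if }f_k\notin L.\end{cases}
\end{equation}
For $h=3$, Lemma \ref{frames}(2) shows that this is a positive combination of basic states. For $h=4$ we apply $\sM_k$ to $[L,J]$ and distinguish three cases.
\begin{enumerate}
\item[(a)] Suppose $k\in J$. By \eqref{hecke} the result is $s(q-1)[L,J]+sq^\epsilon[L,J\setminus\{k\}]$, where $\epsilon\in\{0,1\}$.
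\item[(b)] Suppose $J\subset\{k+2\}$. Commute $\sM_k$ past $\sT_{k+2}$ and apply \eqref{ML}. The Lagrangian $L^{(k)}$ is basic, and an index inert for $L$ is inert for $L^{(k)}$. So the result is a positive multiple of $[L^{(k)},J\cup\{k\}]$.
\item[(c)] Otherwise $J$ is nonempty and $k$ has the opposite parity. Expand by \eqref{expand}. By Lemma \ref{frames}(4), each $L''=\sigma_JL'$ is framed and $L''^{(k)}$ is basic. By \eqref{ML}, $\sM_k\langle L''\rangle$ is a positive multiple of $[L''^{(k)},\{k\}]$.
\end{enumerate}

\emph{Insertions.} We have $\sF_b\langle L\rangle=\langle\ins_bL\rangle$ and $f_b\in\ins_bL$, which settles the case where the new window has size $3$. Now insert $0$ into $\{1,2,3\}$. The basic Lagrangian $L$ contains $e_{21}$, $e_{32}$ or $e_{13}$. So $L'=\sigma_0\ins_0L$ contains $f_0,f_1,e_{31}$ and one of $e_{20},f_2,f_3$. Thus $L'$ is basic. The index $0$ is inert for it because $e_{21},e_{31}\in L'$. Hence $\sF_0\langle L\rangle=[L',\{0\}]$.

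\emph{Removals.} Let $x$ be a generator. By Lemma \ref{exch}(1), the case of moves, and \eqref{expand}, $\sF_a\sE_ax$ is a positive combination of elements $\langle L''\rangle$ with $L''$ framed. No cancellation can occur, so each $L''$ is conjugate to some $\ins_aL'$. By the relations preceding \eqref{EF}, $\se_a$ sends every Lagrangian in this orbit into the orbit of $L'$, with coefficient $1$. So $\sE_a\langle L''\rangle=\langle\se_aL''\rangle$.

For $h=4$, inspection shows that every frame contains an $f_j$ not involving $a$, or else contains $e_{a+1,a-1}$. Either vector is a frame for $S\setminus\{a\}$, so $\se_aL''$ is basic. Since $\sE_ax=\sE_a\sF_a\sE_ax$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{fake} and Lemma \ref{cross}, it suffices to show that $Z_\Lambda\in\NN[q-1,s]$. In the word of Proposition \ref{words}(2), the window after time $b$ consists of the $i\le b$ that start an arc ending after $b$. It is contained in $\{b-4,\dots,b\}$.

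If the window has five points, then $(b-4,b+1)$ is an arc. The next operator is then a removal or a move with $K=\varnothing$, and the latter is only a renaming. So each maximal stretch of windows of size five contributes an operator $\sE_a\sF_{b'}$, up to renaming. This is the identity if $a=b'$, and otherwise \eqref{exchange} rewrites it with positive coefficients using windows of size at most four. Now apply Proposition \ref{cone}. The remaining assertions follow from \eqref{sum}.
\end{proof}

Let $\sC$ be the renaming that makes the first point of a window its last point. The case $K=\varnothing$ of \eqref{exchange} reads
\begin{equation}\label{rot}
\sE\sF=s\,\sF\sE+s(q-1)\,\sC .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{words}(1) and \ref{fake}, for $n\ge c$ we have
\[
\sum_eN^c_{n,e}(q)\,s^{cn-\binom{c+1}2-2e}=\sE^c\bigl(s\sF\sE+sv\sC\bigr)^{n-c}\sF^c .
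\]
Consider the finitely many elements $\sC^k\sF z$, where $0\le k<c$ and $z$ is a generator on $c-1$ points. By \eqref{exchange} and Proposition \ref{cone}, the operators $\sC$ and $\sF\sE$ act on them through matrices over $\NN[q-1,s]$. Rationality follows on putting $t=s^{-2}$.

For $c=3$ the generators on two points are $A=\FF_qe_{12}$ and $B=\FF_qe_{21}$. We have $\sF^2=A$, $\sE^2A=Q$ and $\sE^2B=1$. By \eqref{EF} and \eqref{exchange},
\[
\sE\sF:\ A\mapsto sQA+svB,\ \ B\mapsto QA;\qquad \sE\sC\sF:\ A\mapsto QB,\ \ B\mapsto Q^2B;\qquad \sE\sC^2\sF=1 .
\]
Put $y=vtx$ and $Y=\sE(1-y\sC)^{-1}\sF$. The series in the theorem is $\alpha=s^{-1}\sE^2(1-txY)^{-1}A$. Let $\beta=\sE^2(1-txY)^{-1}B$. Since $\sC^3=1$,
\begin{align*}
(1-y^3)(\alpha-q)&=x\bigl((q+ty^2)\alpha+t(v+qy)\beta\bigr),\\
(1-y^3)(\beta-1)&=x\bigl(q\alpha+(q^2y+ty^2)\beta\bigr).
\end{align*}
Solving for $\alpha$ gives the stated formula.
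\end{proof}

\section{Applications to quotients of larger class}\label{larger}

Marberg \cite{M2} found by computer that negative coefficients first appear in $N_{\Lambda,e}(q)$ at $n=13$. The example below is his. Its arcs have length at most $6$, and we verify it by hand.

\begin{proposition}\label{sharp}
Let $\Lambda=\{\{1,6,8,13\},\{2,7,12\},\{3,9\},\{4,10\},\{5,11\}\}$ and $v=q-1$. In large characteristic, $N_{\Lambda,20}(q)=3v^4+7v^3+3v^2-v$.
\end{proposition}

\begin{proof}
Here $d=32$ and $|\Cr(\Lambda)|=19$, so we need the coefficient of $s^5$ in $Z_\Lambda$. Give all arcs the label $1$. The form on $\fc$ is $\sum\lambda_{ik}\,x_{ij}\wedge x_{jk}$. Let $y$ be the block of $x$ on the indices $3,4,5$. For $w=3,4,5$ let $\alpha_w=\lambda_{1w}$ and $\beta_w=\lambda_{w8}$ define a column vector $\alpha$ and a row vector $\beta$.

Split off the four hyperbolic pairs $(x_{2j},x_{j7})$, $3\le j\le6$. The six variables $x_{1w},x_{w8}$ act as multipliers imposing $y\alpha=0$ and $\beta y=0$. If these conditions have rank $r$, the multipliers contribute $6-r$ to the nullity. On the solutions, the remaining form is $(1+\beta\alpha)\,x_{12}\wedge x_{78}$ plus a multiple of $y_{34}\wedge y_{45}$. So the nullity is $5$ in exactly three cases:
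\begin{enumerate}
\item[(a)] $\alpha_5\beta_3\ne0$ and $\beta\alpha=-1$, where $r=3$;
\item[(b)] exactly one of $\alpha_5,\beta_3$ is nonzero and $\beta\alpha\ne-1$, where $r=2$;
\item[(c)] $\alpha_5=\beta_3=0$ and $\alpha_4\beta_4\notin\{0,-1\}$, where $r=2$.
\end{enumerate}
These account for $v^2q^3$, $2v^2q^3$ and $v(v-1)q^2$ of the $q^6$ pairs $(\alpha,\beta)$. Multiply their sum by $q^5/q^6$.
\end{proof}

We turn to Theorem \ref{thm3}. The plan is to express a sequence of moments through character counts, and to show that these moments cannot all be polynomials. From now on $q$ is a prime greater than $7$. Call a function of such primes \emph{rational} if it is given by an element of $\QQ(q)$.

Let $V$ and $W$ be $3$-dimensional spaces over $\FF_q$. For a tuple $X$ of linear maps $W\to V$, let $\zeta(X)$ be the number of pairs consisting of a line $\ell\subset W$ and a plane $\Pi\subset V$ such that every entry of $X$ maps $\ell$ into $\Pi$. Define
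\[
m_r(q)=\sum_{X\in\operatorname{Hom}(W,V)^3}\zeta(X)^r .
\]

\begin{lemma}\label{moments}
The functions $m_r(q)$, $r\ge0$, are not all rational.
\end{lemma}

\begin{proof}
Let $\nu(q)$ be the number of distinct values of $\zeta$ on triples $X=(X_1,X_2,X_3)$. For $w\in W$, let $M(w)$ have columns $X_1w,X_2w,X_3w$. This is an arbitrary $3\times3$ matrix of linear forms. We have $\zeta(X)=n_2+qn_1+q^2n_0$, where $n_i$ counts the points of $\mathbb P(W)$ at which $M$ has rank at most $i$.

The numbers $n_0$ and $n_1$ count common zeros of linear or quadratic forms in the projective plane, so they take boundedly many values for each $q$. The same holds for $n_2$ unless $\det M=0$ is a smooth cubic. In that case $n_0=n_1=0$ and Hasse's bound applies. Hence $\nu(q)\le C\sqrt q$ for an absolute constant $C$.

On the other hand,
\[
\det\begin{pmatrix}x&y&0\\0&x+az&z\\-y&-bz&x\end{pmatrix}=x(x^2+axz+bz^2)-y^2z ,
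\]
so $\zeta$ takes the value $|E(\FF_q)|$ for every elliptic curve $E$ with an even number of points. By Deuring's theorem \cite{Deuring}, every integer within $2\sqrt q$ of $q+1$ is the order of an elliptic curve over the prime field $\FF_q$. So $\nu(q)$ is unbounded.

Suppose every $m_r$ is rational. Being integer-valued at infinitely many integers, $m_r$ is a polynomial, and its degree is at most $27+4r$. The determinant $\Delta_k(q)$ of $(m_{i+j}(q))_{0\le i,j<k}$ therefore has degree $O(k^2)$. At a prime $q$, this is the moment matrix of a positive measure on $\nu(q)$ points, so its rank is $\min(k,\nu(q))$. Thus $\Delta_k$ vanishes to order at least $k/2$ at every prime $q$ with $7<q\le(k/2C)^2$. By Chebyshev's estimate, this gives at least a constant times $k^3/\log k$ zeros. So $\Delta_k=0$ for some $k$, and then $\nu(q)<k$ for all $q$. This is a contradiction.
\end{proof}

Fix $h\ge3$ and $k\ge1$. Let $\mathcal X$ be the set of tuples $X=(x_1,y_1,\dots,x_k,y_k)$ in $\fu_h$ with $\sum[x_j,y_j]=0$. Say that $X$ \emph{lowers} a complete flag $F$ in $\FF_q^h$ if its entries map each $F_i$ into $F_{i-1}$. On functions on the flags lowered by $X$, define $(\st_i\phi)(F)=\sum\phi(F')$, summed over the lowered flags $F'$ that differ from $F$ exactly in dimension $i$. Let $F^\circ$ be the standard flag.

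\begin{lemma}\label{flags}
Put $s=q^{k-1}$. For $1\le i_1,\dots,i_m<h$,
\[
\sE^h\,\sM_{i_m}\cdots\sM_{i_1}\,\sF^h=s^mQ^{-\binom h2}\sum_{X\in\mathcal X}(\st_{i_1}\cdots\st_{i_m}1)(F^\circ).
\]
\end{lemma}

\begin{proof}
For a subalgebra $\fa\subset\fu_h$, put
\[
\{\fa\}=Q^{\dim\fa}\;\EE_{\lambda\in\fa^*}\,\bigl\{(x,\xi):x\in\fa,\ \xi|_\fa=B_\lambda(x,\cdot)\bigr\}.
\]
As in Lemma \ref{sweep}, $\sF^h=Q^{-\binom h2}\{\fu_h\}$. The element $\{\fa\}$ is fixed by $g_{ji}(u)$ for $j>i$ and by scaling $\xi$. Invertible upper triangular matrices act on it by conjugating $\fa$. Therefore
\[
\sE^h\sA\{\fa\}=Q^{\dim\fa}\,\EE_\lambda\, Q^{\nul B_\lambda}=\sum_{X\in\fa^{2k}}\EE_\lambda\,\theta\Bigl(\sum_jB_\lambda(x_j,y_j)\Bigr)=|\mathcal X\cap\fa^{2k}| .
\]

Let $\fa'=\{x\in\fa:x_{i,i+1}=0\}$. The definitions give $\sP_i\{\fa\}=Q\{\fa'\}$. For each of the $q$ flags $F'$ differing from $F^\circ$ exactly in dimension $i$, the algebra $\fa'$ consists of the elements of $\fa$ that lower $F'$. The $q$ maps $\sigma_ig_i(u)$ rewrite $\fa'$ in bases adapted to these flags. The lemma now follows from \eqref{MT} by induction on $m$.
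\end{proof}

For an interval $I=[a,b]$, let $\pr_I$ be multiplication by the indicator function of the condition $XF_b\subset F_{a-1}$. It commutes with $\st_a,\dots,\st_{b-1}$. On its image these are the usual Hecke operators on the flags of $F_b/F_{a-1}$, with inverses $q^{-1}(\st_i-q+1)$.

Let $\st_{w_0}$ be their product along a reduced word for the longest permutation of $I$. A map lowering two opposite flags is zero, so $\st_{w_0}=\pr_I\st_{w_0}$. Multiplying by the inverses above, we see that $\pr_I$ is a noncommutative polynomial in the $\st_i$ with coefficients in $\QQ(q)$, independent of $X$. The same then holds for the operator that applies $\pr_I$ and averages over the flags of $F_b/F_{a-1}$, since it equals $\pr_I\sum_w\st_w/\sum_wq^{\ell(w)}$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that (1) fails, and take $h=6$ and any $k$. Alternatively, suppose that (2) fails, and take $h=12$ and $k=1$. By Proposition \ref{words}(1) and Section \ref{orbits}, every closed word in $\sE,\sF$ with windows of size at most $h+2$ is then rational at $s=q^{k-1}$.

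Equation \eqref{rot} expresses $\sC$, on windows of size at most $h+1$, through such words. Composing with powers of $\sC$ gives every $\sE_a$ and $\sF_b$ between these windows. Then \eqref{exchange} gives every $\sM_i$ on windows of size $h$. Only powers of $s(q-1)$ occur as denominators. So the sums in Lemma \ref{flags} are rational.

Divide $[h]$ into consecutive blocks, and let $\mathcal X_0\subset\mathcal X$ consist of the strictly block upper triangular tuples. Let $\pi$ be a product of operators $\pr_I$. For $X\in\mathcal X_0$, let $\phi_\pi(X)$ be the proportion of flags refining the standard partial flag that satisfy the conditions of $\pi$. Alternating the operators $\pi$ with averaging over the blocks, we find that
\begin{equation}\label{prop}
\sum_{X\in\mathcal X_0}\phi_{\pi_1}(X)\cdots\phi_{\pi_r}(X)\quad\text{is rational for all }\pi_1,\dots,\pi_r.
\end{equation}

For (1), use blocks of sizes $3,3$. Then $\mathcal X_0=\operatorname{Hom}(W,V)^{2k}$, and $\phi_{\pr_{[3,4]}}=\zeta/(q^2+q+1)^2$. For any $l$,
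\[
\sum_{X\in\operatorname{Hom}(W,V)^l}\zeta(X)^r=\sum_{j=0}^9a_{r,j}(q)\,q^{jl},
\]
where $a_{r,j}$ counts the $r$-tuples of pairs $(\ell,\Pi)$ whose conditions cut out a $j$-dimensional space of maps. By \eqref{prop}, this sum is rational for $l=2,4,\dots,20$. Inverting a Vandermonde matrix shows that each $a_{r,j}$ is rational. So every $m_r$ is rational, contrary to Lemma \ref{moments}. The assertion about $N_{\Lambda,e}$ follows from \eqref{sum}.

For (2), use blocks of sizes $3,6,3$, and call the successive quotients $V,Y,W$. An element of $\mathcal X_0$ is a commuting pair $(x,y)$. For $0\le j\le6$, the condition $\pr_{[10-j,12]}$ counts, up to a rational factor, the subspaces of codimension $j$ in $Y$ that contain $xW+yW$. Summing these counts with coefficients $(-1)^jq^{\binom j2}$ gives the indicator function of $Y=xW\oplus yW$.

The condition $\pr_{[3,5]}\pr_{[6,10]}$ likewise counts triples consisting of a line $\ell\subset W$, a $2$-dimensional $Y'\subset Y$ and a plane $\Pi\subset V$, with $x\ell+y\ell\subset Y'$ and $xY'+yY'\subset\Pi$. When $Y=xW\oplus yW$, the space $Y'$ is determined by $\ell$, and the count is $\zeta(x^2,xy,y^2)$. Each triple of maps $W\to V$ equals $(x^2,xy,y^2)$ for exactly $q^{18}|\mathrm{GL}_6(\FF_q)|$ such pairs. By \eqref{prop}, every $m_r$ is again rational, a contradiction.
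\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(i)] The proof shows that polynomiality in Theorem \ref{thm3} fails already on the primes greater than $7$. It does not identify a particular $n$ or $N$.
\item[(ii)] For individual supercharacters, positivity holds exactly up to arc length $5$, and polynomiality fails by arc length $7$. We have not decided whether polynomiality holds for length $6$.
\item[(iii)] The subgroups in Theorem \ref{thm3} are not shown to be terms of the lower central series. The behaviour of $N^c_{n,e}(q)$ for $c\ge6$ therefore remains open. If Lehrer's or Higman's conjecture is true, then nonpolynomial terms of \eqref{sum} must cancel one another.
\end{enumerate}
\end{remarks}

\end{document}
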